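\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\hgt}{{\rm ht}}

\title{Minimal Resolutions of Points on General Curves of Low Degree
and on Prym-Canonical Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Farkas and Larson showed that the Minimal Resolution Conjecture for points
on a general curve of genus $g$ and degree $d$ in $\PP^r$ holds for
$d\geq 2r$ and fails for $(2r-d)g\geq r$. We prove that it holds in all the
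remaining cases with $d\geq 2r-2$. This completes the answer for all
$r\leq 3g$. We also prove the conjecture for the general Prym-canonical
curve of every genus $g\geq 5$ and every level.
\end{abstract}

\section{Introduction}
The Minimal Resolution Conjecture (MRC) predicts that the graded Betti
numbers of a general set of points are as small as its Hilbert function
allows. Lorenzini \cite{Lo} posed it for points in $\PP^r$, where it is true
for sufficiently many points \cite{HS} but not always \cite{EPSW}.
Musta\c{t}\u{a} \cite{M} extended it to points on a projective variety.
Farkas, Musta\c{t}\u{a} and Popa \cite{FMP} proved it for canonical curves
and disproved it for linearly normal curves of large degree. Further cases
were obtained in \cite{B,AFO}. The purpose of this paper is to treat
curves which lie outside the most general result available, that of Farkas
and Larson \cite{FL}.

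We work over $\CC$. Let $C\subset\PP^r$ be a smooth curve of genus $g$ and
degree $d$, and $\Gamma\subset C$ a general set of $\gamma$ points. Assume
that $u=1+\lfloor(\gamma+g-1)/d\rfloor$ exceeds the regularity of $C$. The
Betti table of $\Gamma$ consists of that of $C$ and of two more rows, with
indices $u-1$ and $u$. They satisfy
\begin{equation}
b_{i+1,u-1}(\Gamma)-b_{i,u}(\Gamma)=\chi_i:=
\binom ri\Bigl(du-\gamma+1-g-\frac{id}{r}\Bigr).
\label{eq-1-1}
\end{equation}
One says that $C$ satisfies MRC if, for all such $\gamma$ and all $i$,
\begin{equation}
b_{i+1,u-1}(\Gamma)=\max(\chi_i,0),\qquad
b_{i,u}(\Gamma)=\max(-\chi_i,0).
\label{eq-1-2}
\end{equation}

A general Brill--Noether curve is a general curve of genus $g$ embedded by a
general, not necessarily complete, linear series $g^r_d$. For such a curve
with $g\geq1$ it is shown in \cite{FL} that
\begin{equation}
\mbox{MRC holds if } d\geq 2r,\qquad
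\mbox{MRC fails if } (2r-d)g\geq r.
\label{eq-1-3}
\end{equation}
For $g\geq 2$ this leaves open the range $2r-r/g<d<2r$. We prove MRC in this
range for $d=2r-1$ and $d=2r-2$, with no further restriction on $g$ and $r$
(Theorem \ref{th-4-1}). Consequently, whenever $d\geq 2r-2$ or $r\leq 3g$,
\begin{equation}
\mbox{MRC holds}\quad\Longleftrightarrow\quad (2r-d)g<r.
\label{eq-1-4}
\end{equation}
We do not settle the cases $3\leq 2r-d<r/g$.

The conjecture amounts to the vanishing of cohomology for general twists of
the exterior powers of the kernel bundle $\Omega_{\PP^r}(1)|_C$. From
\cite{FL} we take the idea of reducing this to the semistability of a bundle
on an elliptic curve. For $d<2r$ such a reduction is not enough. On an
elliptic curve with $g-1$ pairs of points identified, each node gives the
dual of the pulled back kernel bundle a line subsheaf of degree two, which
destabilizes it. This is harmless for $d=2r-1$. For $d=2r-2$ it creates
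unwanted cohomology, which has to be cancelled by the gluing at the nodes.
The leading term of the gluing conditions is an operator of the form
\begin{equation}
\Lambda\otimes 1+D\otimes\omega
\label{eq-1-5}
\end{equation}
on a tensor product of two exterior algebras. Here $\Lambda$ comes from the
elliptic curve, $D$ is diagonal and $\omega$ is the product with a
symplectic form. Semistability shows that certain minors of $\Lambda$ do not
vanish. From this we deduce that $D^{-1}\Lambda$ has the hard Lefschetz
property (Theorem \ref{th-3-1}). To do so we expand the determinants in
Pl\"ucker coordinates and find a unique term of lowest weight.

Our second result concerns curves embedded in $\PP^{g-2}$ by
$\omega_C\otimes\eta$, where $\eta$ has order $\ell\geq2$. These are the
Prym-canonical curves of level $\ell$, whose own syzygies are studied in
\cite{CEFS}. Since $\eta$ is not a general line bundle, (\ref{eq-1-3}) does
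not apply to them. We show that the general one satisfies MRC for all
$g\geq 5$ and $\ell\geq 2$ (Theorem \ref{th-5-1}).

The paper is arranged in the following way. Section 2 collects the facts on
kernel bundles and nodal curves that we use. The hard Lefschetz property is
proved in section 3. Brill--Noether curves are treated in section 4 and
Prym-canonical curves in section 5.

\section{Kernel bundles}
Let $X$ be an integral projective curve of arithmetic genus $g\geq2$ with at
most nodes. The kernel bundle of a surjection $V\otimes\OO_X\to L$ onto a
line bundle is its kernel. For $V=H^0(L)$ it is denoted by $M_L$.

\begin{defn}
A vector bundle $M$ of rank $r$ and degree $-d$ on $X$ has property (R) if,
for each $0\leq i\leq r$, there is a line bundle $\xi$ such that
\[
\deg\xi=g-1+\lfloor id/r\rfloor,\qquad H^0(X,\wedge^iM\otimes\xi)=0.
\]
\end{defn}

This kind of condition goes back to Raynaud \cite{R}. A smooth curve in
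$\PP^r$ satisfies MRC if and only if its kernel bundle has property (R)
(\cite[Corollary 1.8]{FMP}, see also \cite[\S1]{FL}).

If the vanishing holds for one $\xi$, it holds for a general $\xi$ of that
degree. In a flat family of curves a line bundle on a fiber extends after an
\'etale base change. Hence (R) is an open condition on the pair $(X,M)$.

The next proposition is a form of the usual degeneration to a linear series
with base points.

\begin{prop}\label{prop-2-1}
Let $M^0$ be a bundle of rank $r$ on $X$ whose dual is globally generated
and has degree at least $2g-1$. Let $M\subset M^0$ be a subsheaf with
$M^0/M\cong\OO_Z$, where $Z$ is a reduced finite set of smooth points.
Suppose that $d=-\deg M\geq r+g$ and that $M$ has property (R). Then the
kernel bundle of a general Brill--Noether curve of genus $g$ and degree $d$
in $\PP^r$ has property (R).
\end{prop}

\pf Since $\dim X=1$, the dual of $M^0$ is generated by $r+1$ general
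sections. So $M^0$ is the kernel of a surjection
$\epsilon:V\otimes\OO_X\to L^0$ with $\dim V=r+1$ and $H^1(L^0)=0$. For
$y\in Z$ choose $\mu_y\in V^*$ whose restriction to the fiber $M^0_y$
defines $M$ at $y$, and choose $\tau_y\in H^0(L^0(y))$ with a pole at $y$.
Consider
\[
\epsilon_t=\epsilon+t\sum_{y\in Z}\mu_y\otimes\tau_y:\
V\otimes\OO_X\longrightarrow L^0(Z)
\]
for $t$ near $0$. Let $\zeta$ be a local coordinate at $y$. Near $(y,0)$ we
have $\epsilon_t=\zeta\epsilon'+t\mu'$, where the row vectors $\epsilon'$ and
$\mu'$ are, at $(y,0)$, non-zero multiples of the independent functionals
$\epsilon(y)$ and $\mu_y$. In a suitable local frame we therefore have
$\epsilon_t=(\zeta,t,0,\dots,0)$. Its kernel is free, generated by
$(t,-\zeta,0,\dots,0)$ and the last $r-1$ vectors of the frame. Thus
$\epsilon_t$ is surjective for small $t\neq0$, and its kernels form a flat
family with limit $M$. They have property (R) for general $t$.

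Now smooth $X$ and extend $L^0(Z)$. The map $V\to H^0(L^0(Z))$ extends because
$H^1(L^0(Z))=0$. We obtain a triple $(C,L,V\to H^0(L))$ with $C$ smooth whose
kernel bundle has property (R). As $d\geq2g-1$, all such triples form an
irreducible family. As $r+1\leq d-g+1$, its general member is a general
Brill--Noether curve.\qed

From now on $Y$ is an elliptic curve, and $\nu:Y\to X$ identifies $p_k$ with
$q_k$ for $1\leq k\leq g-1$, these $2g-2$ points being distinct. We use two
standard facts. Exterior powers and \'etale pull-backs of semistable bundles
are semistable. A semistable bundle of slope at most zero on $Y$ has no
sections after a general twist of degree zero \cite{A}.

A bundle $F$ on $X$ is given by $\nu^*F$ and gluing isomorphisms $G_k$ from
its fiber at $p_k$ to its fiber at $q_k$. Let $\xi_0$ be a line bundle on
$Y$, put $Q=q_1+\dots+q_{g-1}$, and trivialize the fibers of $\xi_0(Q)$ at
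all $p_k$ and $q_k$. Gluing them by $c\in\CC^*$ gives a line bundle $\xi_c$ on
$X$ of degree $\deg\xi_0+g-1$. The space $H^0(X,F\otimes\xi_c)$ consists of
the solutions of
\begin{equation}
s(q_k)=c\,G_ks(p_k)\quad(1\leq k\leq g-1),\qquad
s\in H^0(Y,\nu^*F\otimes\xi_0(Q)).
\label{eq-2-1}
\end{equation}

\begin{lemma}\label{lem-2-1}
If $H^0(Y,\nu^*F\otimes\xi_0)=0$, then $H^0(X,F\otimes\xi_c)=0$ for general
$c$.
\end{lemma}

\pf The linear system (\ref{eq-2-1}) has only the zero solution for $c=0$,
hence also for general $c$.\qed

\section{Lefschetz operators}
Let $m$ be a positive even integer. Let $P$ be the vector space with basis
$e_I$, $I\subset[1,m]=\{1,\dots,m\}$, and $P_j$ the span of the $e_I$ with
$|I|=j$. An operator $\Psi$ with $\Psi P_j\subset P_{j+2}$ has the hard
Lefschetz property if
\[
\Psi^h:P_{m/2-h}\longrightarrow P_{m/2+h}
\]
is bijective for $1\leq h\leq m/2$. Equivalently, $\Psi$ is the raising
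operator of an action of $sl_2$ in which $P_j$ has weight $j-m/2$.

\begin{defn}
An operator $\Lambda$ on $P$ is hereditary if the following conditions hold.

\noindent
(i) $\Lambda e_I$ is a combination of the $e_J$ with $J\supset I$ and
$|J|=|I|+2$.

\noindent
(ii) Let $T\subset[1,m]$ be an interval with $2n$ elements, $n\geq 1$, and
$K\subset[1,m]\setminus T$. The square submatrix of $\Lambda$ with columns
$K\cup I$ and rows $K\cup J$, where $I,J\subset T$, $|I|=n-1$, $|J|=n+1$, is
invertible.
\end{defn}

These conditions are preserved when $\Lambda$ is multiplied by an invertible
diagonal matrix. For $x\in(\CC^*)^m$ define
$\Delta_xe_I=(\prod_{j\in I}x_j)e_I$.

\begin{theorem}\label{th-3-1}
If $\Lambda$ is hereditary, then $\Delta_x\Lambda$ has the hard Lefschetz
property for general $x$.
\end{theorem}

The proof uses lattice paths, in the way familiar from the ballot basis of an
exterior algebra modulo a symplectic form. We regard $I$ as the path with
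steps $\pm1$ and heights
\[
\hgt_I(s)=2\,|I\cap[1,s]|-s,\qquad 0\leq s\leq m.
\]
Fix $h$. For $0\leq l\leq h$ set
\[
\HH_l=\{I\,|\ |I|=m/2-h+2l,\ \ \hgt_I(s)=2l\mbox{ for some }s\}.
\]
Reflect a path in $\HH_l$ after its first visit to the height $2l$. This
gives a bijection onto the set of all paths ending at the height $2h$. So all
the $\HH_l$ have the same cardinality. The families $\HH_0$ and $\HH_h$
consist of all subsets of sizes $m/2-h$ and $m/2+h$ respectively.

The weight of $I$ is $w(I)=\sum_{j\in I}2^j$, and the weight of a family of
subsets is the sum of the weights of its members. We call $I\cap[1,s]$ the
head and $I\setminus[1,s]$ the tail of $I$ at $s$. If the tail of $J'$ at $s$
strictly contains that of $J$, then $w(J')>w(J)$.

\begin{lemma}\label{lem-3-1}
Let $1\leq l\leq h$ and let $\II$ be a family of subsets of size $m/2-h+2l$.
Suppose that there is a bijection $f:\HH_0\to\II$ with $I\subset f(I)$ for
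all $I$. Then $w(\II)\geq w(\HH_l)$, with equality only for $\II=\HH_l$.
\end{lemma}

\pf Let $G$ be the matrix with columns $I\in\HH_0$ and rows all subsets $J$
of size $m/2-h+2l$, whose entries are independent indeterminates for
$I\subset J$ and zero otherwise. By assumption the rows in $\II$ form a basis
of the row space. The rows have distinct weights. So the row space has a
unique basis of rows of minimal weight, namely the greedy one. It consists of
the rows which are not in the span of rows of smaller weight. Since
$|\HH_l|=|\II|$, it suffices to show that every $J\in\HH_l$ is such a row.

Choose $s$ with $\hgt_J(s)=2l$, and let $K$ be the tail of $J$ at $s$.
Consider the submatrix formed by the rows and columns with tail $K$. Their
heads are the subsets of $[1,s]$ of sizes $s/2+l$ and $s/2-l$. The inclusion
graph between these two sets is a regular bipartite graph. It has a perfect
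matching, so the submatrix is invertible. Hence some combination of the
columns with tail $K$ equals $e_J$ plus terms whose tail strictly contains
$K$. This combination is non-zero in the row $J$ and zero in all rows of
smaller weight, as required.\qed

\begin{lemma}\label{lem-3-2}
For $0\leq l<h$ the submatrix of $\Lambda$ with columns $\HH_l$ and rows
$\HH_{l+1}$ is invertible.
\end{lemma}

\pf Let $J\in\HH_{l+1}$. Choose $s$ with $\hgt_J(s)=2l+2$, and let $K$ be the
tail of $J$ at $s$. Among the subsets with tail $K$ at $s$, let
${\mathcal R}$ consist of those of height $2l+2$ at $s$. Let ${\mathcal C}$
consist of those of height $2l-2$ at $s$ which have height $2l$ at some
$s'<s$. Then ${\mathcal C}\subset\HH_l$, and $|{\mathcal C}|=|{\mathcal R}|$
by reflection.

We claim that the submatrix with columns ${\mathcal C}$ and rows
${\mathcal R}$ is invertible. Suppose that $v\neq0$ is in its kernel. Take
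$I$ in the support of $v$ for which $\sum_{j\in I}2^{-j}$ is minimal, and
take $s'<s$ with $\hgt_I(s')=2l$. Let $K'$ be the head of $I$ at $s'$. The
interval $T=[s'+1,s]$ has an even number $2n$ of elements, and
$|I\cap T|=n-1$. Consider the rows
\[
K'\cup J'\cup K\in{\mathcal R},\qquad J'\subset T,\quad |J'|=n+1.
\]
By (i), a column contributing to them has its head at $s'$ contained in $K'$.
By the minimality of $I$, such a column in the support of $v$ has head equal
to $K'$. So by (ii) the part of $v$ with head $K'$ vanishes. This contradicts
the choice of $I$ and proves the claim.

It follows that $\Lambda$ maps some combination of the $e_I$,
$I\in{\mathcal C}$, to $e_J$ plus terms whose tail at $s$ strictly contains
$K$. Those terms have weight greater than $w(J)$. As $J$ runs over
$\HH_{l+1}$ we get a triangular system. Thus the square submatrix in the
lemma is surjective.\qed

\noindent
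{\it Proof of Theorem \ref{th-3-1}.}
It suffices to show, for each $h$, that the determinant of
$(\Delta_x\Lambda)^h:P_{m/2-h}\to P_{m/2+h}$ is a non-zero polynomial in
$x$. Put $x_j=t^{2^j}$. By the Cauchy--Binet formula the determinant is
\[
\sum_{\II_1,\dots,\II_{h-1}}\ \prod_{l=1}^h
t^{w(\II_l)}\det\Lambda[\II_l,\II_{l-1}],
\qquad \II_0=\HH_0,\quad\II_h=\HH_h,
\]
where $\II_l$ runs over the families of $|\HH_0|$ subsets of size $m/2-h+2l$.
By (i), a non-zero minor gives a bijection $\II_{l-1}\to\II_l$ sending each
set to a set containing it. So Lemma \ref{lem-3-1} applies to every $\II_l$ in
a non-zero term. Therefore only the term with $\II_l=\HH_l$ for all $l$
contributes to the power $t^{w(\HH_1)+\dots+w(\HH_h)}$. This term is non-zero
by Lemma \ref{lem-3-2}.\qed

\section{Brill--Noether curves}

\begin{theorem}\label{th-4-1}
Let $g\geq2$, $a\in\{1,2\}$ and $r>ag$. A general Brill--Noether curve of
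genus $g$ and degree $d=2r-a$ in $\PP^r$ satisfies MRC.
\end{theorem}

We first construct the bundles to which Proposition \ref{prop-2-1} will be
applied. Let $\pi:Y\to\PP^1$ be a double cover with involution $\iota$, and
take $q_k=\iota(p_k)$. Then $\pi$ factors through $X$. Let $H$ be the
pull-back of $\OO_{\PP^1}(1)$ to $X$. A line bundle on $X$ and its pull-back
to $Y$ are denoted by the same letter. The bundle $H^{g-1}$ has degree $2g-2$
and at least $g$ sections, so $\omega_X=H^{g-1}$. By Riemann--Roch all
sections of $H^g$ on $X$ come from $\PP^1$, so
$M_{H^g}=(H^{-1})^{\oplus g}$.

Fix a smooth point $z$ and set $L=H^g(z)$, $A=H(-z)$. The bundle $L$ is
globally generated, and we have the standard exact sequence \cite{La}
\begin{equation}
0\longrightarrow (H^{-1})^{\oplus g}\longrightarrow M_L
\stackrel{\lambda}{\longrightarrow}\OO_X(-z)\longrightarrow0.
\label{eq-4-1}
\end{equation}

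\begin{lemma}\label{lem-4-1}
The $g$ components of the class of (\ref{eq-4-1}) form a basis of
$H^1(X,A^{-1})$.
\end{lemma}

\pf This space has dimension $g$. A linear relation among the components
would give a non-zero map $M_L\to H^{-1}$. The space of such maps is the
kernel of
\[
H^1(L^{-1}H^{-1})\longrightarrow H^0(L)^*\otimes H^1(H^{-1}),
\]
which is dual to the multiplication $H^0(L)\otimes H^0(H^g)\to H^0(LH^g)$.
Since $H^1(LH^{-1})=0$, the direct image of $L$ on $\PP^1$ is a sum of line
bundles of non-negative degree. So the multiplication is surjective.\qed

Let $S$ be a finite set, and let $y_j,y_j'$, $j\in S$, be distinct smooth
points different from $z$. Define $M(S)\subset M_L\oplus\OO_X^{\oplus S}$ as
the sheaf of sections $(s,(f_j))$ satisfying
\[
f_j(y_j)=\lambda(s)(y_j),\qquad f_j(y_j')=0\qquad(j\in S).
\]
Put $B_j=H(-y_j-y_j')$, which has degree zero. Then
\begin{equation}
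0\longrightarrow\OO_X^{\oplus g}\oplus\bigoplus_{j\in S}B_j
\longrightarrow M(S)\otimes H\longrightarrow A\longrightarrow0
\label{eq-4-2}
\end{equation}
is exact. The $B_j$-component of its class remains non-zero on $Y$. Indeed a
splitting would be a function $f\in H^0(Y,\OO_Y(z))$ with $f(y_j)=1$ and
$f(y_j')=0$, whereas all functions in this space are constant.

\begin{prop}\label{prop-4-1}
Let $r\geq 2g+2$ be even and $m=r-2g$. Let $S_1$ and $S_2$ be the sets of odd
and even integers $j$ with $3\leq j\leq m$, and put
\[
E=\bigl(M(S_1)\oplus M(S_2)\bigr)\otimes H.
\]
The points $p_k,y_j,y_j'$ can be chosen, all distinct, so that
$H^0(X,\wedge^iE\otimes\xi)=0$ for $0\leq i\leq r/2$ and a general $\xi$ of
degree $g-2$.
\end{prop}

\pf
Step 1. We describe $E$ on $Y$. There is an exact sequence
\[
0\longrightarrow\CC^{g-1}\longrightarrow H^1(X,A^{-1})\longrightarrow
H^1(Y,A^{-1})\longrightarrow0.
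\]
The $k$-th basis vector of $\CC^{g-1}$ is the class of an extension of $A$ by
$\OO_X$ which is split on $Y$ and whose gluing is off-diagonal exactly at the
$k$-th node. By Lemma \ref{lem-4-1} we may assume that the components of the
class of (\ref{eq-4-1}) are these $g-1$ classes and one class which is
non-zero on $Y$. Denote the copy of $\OO_X$ corresponding to the last class
by $B_1$ in $M(S_1)\otimes H$ and by $B_2$ in $M(S_2)\otimes H$. Then
\[
\nu^*E=E'\oplus(W\otimes\OO_Y),\qquad
W=W_1\oplus\dots\oplus W_{g-1},\qquad\dim W_k=2.
\]
Here $E'=E_1'\oplus E_2'$, and $E_\alpha'$ is an extension of $A$ by the sum
of the $B_j$ with $j\in[1,m]$, $j\equiv\alpha \pmod 2$. All components of its
class are non-zero. The gluing at the $k$-th node is
\[
G_k=G_k'+R_k,
\]
where $G'_k$ preserves $E'$ and each $B_j$ and is the identity on $W$. The map
$R_k$ is the projection to the fiber of $A^{\oplus2}$ at $p_k$ followed by an
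isomorphism onto $W_k$.

We now fix the isomorphism classes of $B_3,\dots,B_m$ on $Y$ to be distinct
and non-trivial. Each divisor $y_j+y_j'$ is still free to move in a pencil.
The spaces $H^1(Y,A^{-1}B_j)$ are one dimensional. So $E'$, together with its
subbundles $B_j$, does not depend on these divisors or on the $p_k$. We also
fix $p\in Y$ such that $p,\iota(p),z$ are distinct, and then a general line
bundle $\xi_0$ of degree $-1$ on $Y$.

\medskip\noindent
Step 2. We construct a hereditary operator. Filter
$\wedge^iE'\otimes\xi_0$ by the number of factors coming from
$A^{\oplus2}$, as $F_0\subset F_1\subset F_2$. With
$B_I=\bigotimes_{j\in I}B_j$ we have
\[
F_0=\bigoplus_{|I|=i}B_I\xi_0,\quad
F_1/F_0=\bigoplus_{|I|=i-1}(AB_I\xi_0)^{\oplus2},\quad
F_2/F_1=\bigoplus_{|I|=i-2}A^2B_I\xi_0 .
\]
The line bundles here have degrees $-1$, $0$ and $1$, and $F_1/F_0$ has no
cohomology. We obtain a connecting map
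\[
\Lambda:H^0(F_2/F_1)\cong H^0(F_2/F_0)\longrightarrow H^1(F_0)
\]
with kernel $H^0(F_2)$. Choose bases of the lines $H^0(A^2B_I\xi_0)$ and
$H^1(B_I\xi_0)$. Then $\Lambda$ becomes a map $P_{i-2}\to P_i$, and for
varying $i$ an operator on $P$.

The connecting map commutes with the exterior product by $B_K$ and with the
passage to the quotient of $E'$ by some of the $B_j$. The first
compatibility, with $K=I$, gives condition (i). Together they identify the
submatrix in condition (ii) with the connecting map of
\begin{equation}
\wedge^{n+1}E'_T\otimes B_K\xi_0,\qquad
E'_T=E'\Big/\bigoplus_{j\notin T}B_j .
\label{eq-4-3}
\end{equation}

The interval $T$ contains $n$ odd and $n$ even integers. So $E'_T$ is a sum of
two bundles of rank $n+1$ and degree one. Each is an extension of $A$ by $n$
non-isomorphic line bundles of degree zero, all components of the class being
non-zero. Such an extension is stable. In fact, a subbundle of positive
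degree must map onto $A$ with a kernel of degree zero. That kernel is a sum of
some of the $B_j$, and the component of the class vanishes for every omitted
$j$. So the subbundle is the whole bundle.

Hence $\wedge^{n+1}E'_T$ is semistable of slope one, and (\ref{eq-4-3}) has no
sections. This proves that $\Lambda$ is hereditary. Moreover, since
$E'=E_1'\oplus E_2'$, the operator $\Lambda$ adds to $I$ one odd and one even
element.

\medskip\noindent
Step 3. We take the leading term of the system (\ref{eq-2-1}) for
$F=\wedge^iE$. Conjugation by the automorphism of $\nu^*E$ which multiplies
$W$ by $t^{-1}$ replaces $G_k$ by $G_k'+t^{-1}R_k$. Take $c=t^2$. Since $R_k$
has rank two, the limit
\[
T_k=\lim_{t\to0}\,t^2\wedge^i(G_k'+t^{-1}R_k)
\]
exists. It suffices to show that the system
\begin{equation}
s(q_k)=T_ks(p_k),\qquad s\in H^0(Y,\wedge^i\nu^*E\otimes\xi_0(Q)),
\label{eq-4-4}
\end{equation}
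has only the zero solution.

Let $\tilde F_0\subset\tilde F_1\subset\tilde F_2$ be the filtration of
$\wedge^i\nu^*E\otimes\xi_0$ defined as in Step 2. Its connecting map is
$\Lambda\otimes1$, acting on the part of degree $i-2$ of $P\otimes\wedge W$.
The map $T_k$ kills $\tilde F_1$ and takes values in $\tilde F_0$.
Explicitly, if $a_1,a_2$ lift a basis of the fiber of $A^{\oplus 2}$, then
\[
T_k(a_1\wedge a_2\wedge v)=\omega_k\wedge G_k'v,\qquad
\omega_k=R_ka_1\wedge R_ka_2\in\wedge^2W_k\setminus\{0\}.
\]
A solution $s$ of (\ref{eq-4-4}) is thus a meromorphic section of
$\tilde F_2$ whose principal parts lie in $\tilde F_0$. It defines
$\bar s\in H^0(\tilde F_2/\tilde F_0)\cong H^0(\tilde F_2/\tilde F_1)$. If
$\bar s=0$, then $s$ has no poles by (\ref{eq-4-4}), and so
$s\in H^0(\tilde F_0)=0$. The image of $\bar s$ under the connecting map is,
up to sign, the class of the principal parts of $s$. Therefore $\bar s$ is
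killed by
\begin{equation}
\Lambda\otimes1+\sum_{k=1}^{g-1}D(p_k)\otimes\omega_k .
\label{eq-4-5}
\end{equation}
Here $\omega_k$ acts by the exterior product. For $y$ near $p$, the operator
$D(y)$ is diagonal, and its $I$-th entry is the composite
\[
H^0(A^2B_I\xi_0)\longrightarrow B_I|_y\longrightarrow B_I|_{\iota(y)}
\longrightarrow H^1(B_I\xi_0).
\]
The three arrows are the evaluation, the gluing, and the class of a simple
pole. The gluing is induced by $H|_y=H|_{\iota(y)}$ on $B_j$ for $j\geq3$, and
is the identity on $B_1,B_2$. We have used local trivializations of $A$ and
$\xi_0$ and a local coordinate. They affect $D(p_k)$ only by a scalar
independent of $I$, which we absorb into $\omega_k$ together with the sign.
Choosing suitable bases of the $W_k$, we may regard $W$ and the $\omega_k$ as
fixed.

\medskip\noindent
Step 4. We choose the points so that (\ref{eq-4-5}) is injective in the
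degrees $i-2$ with $i\leq r/2$. As $\xi_0$ is general, the bundles
$A^2B_I\xi_0(-p)$ and $B_I\xi_0(\iota(p))$ have no sections. So $D=D(p)$ is
invertible. We can write $D^{-1}=\Delta_xD_0$, where $D_0$ is a fixed
invertible diagonal matrix, $x_1=x_2=1$, and $x_j^{-1}$ is the gluing constant
of $B_j$.

For $j\geq3$ the divisor $y_j+y_j'$ is the zero divisor of a section of
$HB_j^{-1}$ on $Y$. Since $B_j$ is non-trivial, the values of this section at
$p$ and $\iota(p)$ can be prescribed arbitrarily. Their ratio determines
$x_j$. So general divisors give a general point $(x_3,\dots,x_m)$.

By Theorem \ref{th-3-1}, $\Delta_xD_0\Lambda$ has the hard Lefschetz property
for general $x\in(\CC^*)^m$. Grade $P$ by the numbers of odd and of even
elements of $I$. By Step 2 the operator has bidegree $(1,1)$. Multiplying all
$x_j$ of one parity by a constant only rescales it on each bigraded piece. So
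the property also holds for general $x$ with $x_1=x_2=1$. We fix general
divisors $y_j+y_j'$, for which $D^{-1}\Lambda$ has the hard Lefschetz
property.

The form $\omega=\sum\omega_k$ is symplectic, so it has the hard Lefschetz
property on $\wedge W$. Consequently
$D^{-1}\Lambda\otimes1+1\otimes\omega$ is the raising operator of a tensor
product of two representations of $sl_2$. It is injective on the spaces of
negative weight, that is, in the degrees less than
\[
\frac m2+(g-1)=\frac r2-1.
\]
These include all the degrees $i-2$ with $i\leq r/2$. Thus (\ref{eq-4-5}) is
injective there when every $p_k$ is replaced by $p$. By continuity it remains
injective for distinct $p_1,\dots,p_{g-1}$ close to $p$.\qed

\noindent
{\it Proof of Theorem \ref{th-4-1}.}
We have $d\geq r+g$. So it suffices to find a bundle $M$ of rank $r$ and
degree $a-2r$ as in Proposition \ref{prop-2-1}. For $E=M\otimes H$, property
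(R) reads
\begin{equation}
H^0(X,\wedge^iE\otimes\xi)=0,\qquad \deg\xi=g-1-\lceil ia/r\rceil .
\label{eq-4-6}
\end{equation}
In each case below $E$ has a filtration by line bundles, $a$ of which have
degree one and the others degree zero. Then $\wedge^iE$ is filtered by line
bundles of degree at most $a$. Lemma \ref{lem-2-1} gives (\ref{eq-4-6})
whenever $\lceil ia/r\rceil=a$, and also for $i=0$. Only the case $a=2$,
$1\leq i\leq r/2$ requires more.

For $a=1$ take $M=M(S)$ with $|S|=r-g-1$. For $a=2$ and $r$ even take
$M=M(S_1)\oplus M(S_2)$ and use Proposition \ref{prop-4-1}. In both cases
$M^0$ is a sum of copies of $M_L$ and $\OO_X$.

Let $a=2$ and $r=2n-1$. Then $2n\geq2g+2$. Let
$\tilde M=M(S_1)\oplus M(S_2)$ be the bundle of rank $2n$ given by
Proposition \ref{prop-4-1}. Take a general $f\in H^0(X,H^{g-1})$. The pencil
$U=f\cdot H^0(X,H)\subset H^0(L)$ has the reduced base locus
$Z={\rm div}(f)+z$, which avoids the nodes and all $y_j,y_j'$. Its kernel
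bundle $M_U\cong H^{-1}$ is a direct summand of $M_{H^g}$. The snake lemma
gives
\[
0\longrightarrow M_L/M_U\longrightarrow (H^0(L)/U)\otimes\OO_X
\longrightarrow L|_Z\longrightarrow0.
\]
Hence $M=M(S_1)\oplus M(S_2)/M_U$ is a subsheaf, of the kind required in
Proposition \ref{prop-2-1}, of the sum of $M_L$ and a trivial bundle.

If $F$ has rank $\rho$ and degree two and $\deg\xi=g-2$, Serre duality gives
\[
H^0(\wedge^iF\otimes\xi)^*\cong H^1(\wedge^{\rho-i}F\otimes\xi'),\qquad
\xi'=\omega_X\otimes\xi^{-1}\otimes(\det F)^{-1},
\]
and $\xi'$ again has degree $g-2$. Applied to $\tilde E=\tilde M\otimes H$,
this shows that $H^1(\wedge^i\tilde E\otimes\xi)=0$ for $i\geq n$ and general
$\xi$. The same vanishing then holds for the quotient $E$ of $\tilde E$.
Applying the duality to $E$ we get $H^0(\wedge^iE\otimes\xi)=0$ for
$i\leq n-1$, which is (\ref{eq-4-6}).\qed

\begin{cor}\label{cor-4-1}
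Let $C\subset\PP^r$, $r\geq3$, be a general Brill--Noether curve of genus
$g\geq2$ and degree $d$. Assume that $d\geq2r-2$ or that $r\leq3g$. Then $C$
satisfies MRC if and only if $(2r-d)g<r$.
\end{cor}

\pf By (\ref{eq-1-3}) we may assume $0<(2r-d)g<r$. Under either hypothesis
this forces $2r-d\leq2$, and Theorem \ref{th-4-1} applies.\qed

\noindent
{\bf Example}\ Let $g=2$, $r=6$, $d=10$, and let $\gamma\equiv4\pmod{10}$ be
large. Then $(\chi_0,\dots,\chi_6)=(5,20,25,0,-25,-20,-5)$. The row $u-1$ of
the Betti table of $\Gamma$ has the entries $5,20,25$ in the columns $1,2,3$.
The row $u$ has the entries $25,20,5$ in the columns $4,5,6$. All their other
entries vanish.

\section{Prym-canonical curves}
Let ${\mathcal R}_{g,\ell}$ be the moduli space of pairs $(C,\eta)$, where
$C$ is a smooth curve of genus $g$ and $\eta$ is a line bundle of order
exactly $\ell$. It is irreducible (see \cite{CEFS}).

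\begin{theorem}\label{th-5-1}
Let $g\geq5$ and $\ell\geq2$. For a general
$(C,\eta)\in{\mathcal R}_{g,\ell}$ the bundle $\omega_C\otimes\eta$ embeds
$C$ in $\PP^{g-2}$, and the image satisfies MRC.
\end{theorem}

Write $Y=\tilde Y/K$, where $\tilde Y$ is an elliptic curve and $K$ a cyclic
subgroup of order $\ell$. A faithful character $\chi$ of $K$ defines a line
bundle $\eta_0$ of order $\ell$ on $Y$. Let $o$ be the origin of $Y$. A
non-zero section of $\eta_0(o)$ is a function $\psi$ on $\tilde Y$, with
simple poles exactly along $K$, such that
\[
\psi(v+\kappa)=\chi(\kappa)\psi(v),\qquad\kappa\in K.
\]
Its zeros lie over one point $e\neq o$, and $\eta_0=\OO_Y(e-o)$.

Let $\tilde p,\tilde q\in\tilde Y$ have distinct images $p,q$ in $Y$. The
function
\begin{equation}
\psi(v-\tilde p)-\psi(v-\tilde q)
\label{eq-5-1}
\end{equation}
is a section of $\eta_0(p+q)$. Its zero divisor $Z(\tilde p,\tilde q)$ on $Y$
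has degree two and avoids $p$ and $q$. Let $\Sigma$ be the closure of the set
of these divisors in the symmetric square $Y^{(2)}$.

\begin{lemma}\label{lem-5-1}
There is an isogeny $\varpi:Y\to Y'$ of degree two all of whose fibers belong
to $\Sigma$.
\end{lemma}

\pf The set $\Sigma$ is irreducible and invariant under translations. If it
is all of $Y^{(2)}$, any $\varpi$ will do. Otherwise it is a single orbit.

Put $\tilde p=0$. In the group $Y$ the two points of $Z(0,\tilde q)$ add up
to $q+e$. When $\tilde q$ tends to $\kappa\in K\setminus\{0\}$, the function
(\ref{eq-5-1}) tends to $(1-\chi(\kappa)^{-1})\psi\neq0$. So one zero tends to
$e$ and the other to $o$. Hence the orbit consists of the pairs $\{y,y+e\}$.

For $Z(0,\tilde q)=\{y,y+e\}$ we get $2y=q$. A lift $\tilde y$ of $y$ then
satisfies $\tilde q=2\tilde y+\kappa$ for some $\kappa\in K$, and
\[
\psi(\tilde y)=\psi(\tilde y-\tilde q)=\chi(\kappa)^{-1}\psi(-\tilde y).
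\]
For some $\kappa$ this holds for infinitely many $\tilde y$, hence
identically. Comparing zeros gives $e=-e$. So $\Sigma$ is the set of fibers of
$Y\to Y/\langle e\rangle$.\qed

For effective divisors $Z_1,\dots,Z_{g-1}$ on $Y$ with no common point, set
\[
N(Z_1,\dots,Z_{g-1})=
\ker\Bigl(\,\bigoplus_{k=1}^{g-1}\OO_Y(-Z_k)\longrightarrow\OO_Y\Bigr).
\]

\begin{lemma}\label{lem-5-2}
For general $Z_1,\dots,Z_{g-1}\in\Sigma$ the bundle $N(Z_1,\dots,Z_{g-1})$ is
defined and semistable.
\end{lemma}

\pf Both conditions are open. By Lemma \ref{lem-5-1} we may take
$Z_k=\varpi^{-1}(y_k)$ with distinct $y_k\in Y'$. Then $N=\varpi^*N'$, where
$N'$ is the kernel of $\bigoplus\OO_{Y'}(-y_k)\to\OO_{Y'}$. It has rank $g-2$
and degree $1-g$. A subsheaf of rank $s$ of $\bigoplus\OO_{Y'}(-y_k)$ has
degree at most $-s$. Equality holds only for a sum of $s$ of the summands, and
such a sum is not contained in $N'$. So a subbundle of $N'$ of rank $s<g-2$
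has slope at most $-1-1/s$, which is less than the slope of $N'$. Thus $N'$ is
stable and $\varpi^*N'$ is semistable.\qed

\noindent
{\it Proof of Theorem \ref{th-5-1}.}
If $\omega_C\otimes\eta$ is not very ample, then $\eta=\OO_C(Z-Z')$ with
$Z,Z'$ effective of degree two. A function with divisor $\ell(Z-Z')$ has
degree at most $2\ell$ and, by the Hurwitz formula, at most $2g+2$ branch
points in $\CC^*$. Up to scaling such functions depend on at most $2g+1$
parameters. Since $2g+1<3g-3$, a general curve has none.

Choose general points $\tilde p_k,\tilde q_k\in\tilde Y$, $1\leq k\leq g-1$,
and let $X$ be obtained from $Y$ by identifying their images $p_k,q_k$.
Identifying $\tilde p_k+\kappa$ with $\tilde q_k+\kappa$ for all $\kappa\in K$
gives an \'etale cover of $X$ with group $K$. Together with $\chi$ it defines
a line bundle $\eta$ of order $\ell$ on $X$ with $\nu^*\eta=\eta_0$. The forms
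\[
\phi_k=\bigl(\psi(v-\tilde p_k)-\psi(v-\tilde q_k)\bigr)dv
\]
have opposite residues at identified points. They are independent, so they
form a basis of the space $H^0(X,\omega_X\otimes\eta)$ of dimension $g-1$. Put
$Z_k=Z(\tilde p_k,\tilde q_k)$. The section $\phi_k$ does not vanish at the
$k$-th node, and the $Z_k$ have no common point. So $\omega_X\otimes\eta$ is
globally generated. Let $M$ be its kernel bundle.

A local section of $\nu^*M$ is a relation $\sum f_k\phi_k=0$ with
$f_k\in\OO_Y$. Only $\phi_k$ has poles at $p_k$ and $q_k$, so $f_k$ vanishes
at these two points. Therefore
\[
\nu^*M=\ker\Bigl(\,\bigoplus_k\OO_Y(-p_k-q_k)\longrightarrow\eta_0\Bigr)
\cong\eta_0\otimes N(Z_1,\dots,Z_{g-1}).
\]
By Lemma \ref{lem-5-2}, $\wedge^i\nu^*M$ is semistable of slope $-id/r$, where
$d=2g-2$ and $r=g-2$. Its twist by a general line bundle of degree
$\lfloor id/r\rfloor$ has no sections. By Lemma \ref{lem-2-1}, $M$ has
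property (R).

Finally, smooth $X$. The $\ell$-torsion of the relative Jacobian is \'etale
over the base, so $\eta$ extends as a line bundle of order $\ell$ after an
\'etale base change. Since $H^1(X,\omega_X\otimes\eta)=0$, the kernel bundles
form a flat family. Thus (R) holds on a non-empty open subset of
${\mathcal R}_{g,\ell}$.\qed

\begin{thebibliography}{99}

\bibitem{AFO} M. Aprodu, G. Farkas and A. Ortega,
Minimal resolutions, Chow forms and Ulrich bundles on K3 surfaces,
J. Reine Angew. Math. 730 (2017).

\bibitem{A} M. F. Atiyah,
Vector bundles over an elliptic curve,
Proc. London Math. Soc. (3) 7 (1957).

\bibitem{B} A. Beauville,
Some stable vector bundles with reducible theta divisor,
Manuscripta Math. 110 (2003).

\bibitem{CEFS} A. Chiodo, D. Eisenbud, G. Farkas and F.-O. Schreyer,
Syzygies of torsion bundles and the geometry of the level $\ell$ modular
variety over $\overline{\mathcal M}_g$, Invent. Math. 194 (2013).

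\bibitem{EPSW} D. Eisenbud, S. Popescu, F.-O. Schreyer and C. Walter,
Exterior algebra methods for the minimal resolution conjecture,
Duke Math. J. 112 (2002).

\bibitem{FL} G. Farkas and E. Larson,
The minimal resolution property for points on general curves,
arXiv:2209.11308.

\bibitem{FMP} G. Farkas, M. Musta\c{t}\u{a} and M. Popa,
Divisors on ${\mathcal M}_{g,g+1}$ and the minimal resolution conjecture for
points on canonical curves, Ann. Sci. \'Ecole Norm. Sup. (4) 36 (2003).

\bibitem{HS} A. Hirschowitz and C. Simpson,
La r\'esolution minimale de l'id\'eal d'un arrangement g\'en\'eral d'un grand
nombre de points dans $\PP^n$, Invent. Math. 126 (1996).

\bibitem{La} R. Lazarsfeld,
A sampling of vector bundle techniques in the study of linear series,
in: Lectures on Riemann surfaces, World Scientific, 1989.

\bibitem{Lo} A. Lorenzini,
The minimal resolution conjecture, J. Algebra 156 (1993).

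\bibitem{M} M. Musta\c{t}\u{a},
Graded Betti numbers of general finite subsets of points on projective
varieties, Le Matematiche 53 (1998).

\bibitem{R} M. Raynaud,
Sections des fibr\'es vectoriels sur une courbe,
Bull. Soc. Math. France 110 (1982).

\end{thebibliography}

\end{document}
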